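# Stationary and Arbitrage-Free Dynamics with Exact Padé Laws for the Variations of Interest Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nuyts and Platten fitted the variations of American interest rates, one lag at a time, by Padé $[0,4]$ densities. We construct stochastic processes whose variations have exactly this form at every lag, with a shape that changes with the lag. The construction rests on an explicit multivariate density whose one-dimensional projections are all Padé densities. Its positivity is decided by a trace inequality, which is sharp in the case used for the data. The construction reaches the region containing 41 of the 49 tabulated fits, where Lévy processes and Gaussian scale mixtures are excluded. With three parameters per maturity and one common period, it gives an ergodic, arbitrage-free term structure that matches the 84 published coefficients for lags of 5 to 30 days within 2.4 quoted errors. A variant keeps these laws and also has exactly the published daily law. We further prove that the original power laws in the lag cannot hold at all lags.

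## 1 Introduction

Arbitrage-free models of the term structure [4], [5] start from a stochastic process and deduce the distributions of the rates. The phenomenological approach starts from the distributions. It describes the tails much better, but it does not say whether a process with these distributions exists.

Nuyts and Platten [1] showed that the variation $v$ of an interest rate over a lag of $L$ days is very well described by

$$P(v)=\frac{q_1}{\pi\left(1+(q_1^2+2q_2)v^2+q_2^2v^4\right)},\qquad q_1>0,\quad q_2<0, \tag{1}$$

and that, for $1\le L\le30$, approximately

$$q_1\propto L^{\lambda_1},\qquad -q_2\propto L^{\lambda_2}. \tag{2}$$

Alderweireld and Nuyts confirmed this on a longer sample [2]. They then proposed a dynamics [3], in which a discretized seed is composed with itself numerically. The form (1) motivates that seed, but it is not obtained as an exact solution.

Exactly solvable heavy-tailed models exist in a neighbouring literature. Baldovin and Stella [6] built joint laws of returns from a scaling assumption. Peirano and Challet [7] made them explicit with Student laws and identified them as mixtures of Wiener processes. Zamparo et al. [8] obtained ergodic versions with finite memory. All these laws are Gaussian scale mixtures, and we shall see that most of the fits of [1] are not.

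Our aim is to turn (1) from a collection of separate fits into an exact property of one process. The main step is a joint density for $N$ daily variations under which every linear combination has a law of the form (1) (Theorems 1 and 2). To our knowledge, this density and its positivity criterion are new.

Section 2 reduces the construction of a term structure to that of a density on one window of days. Section 3 constructs the density. Section 4 gives criteria on the lag dependence of the parameters. Section 5 compares the result with the published fits, and Section 6 concludes. Three proofs are placed in the appendices.

## 2 Interest Rates

### 2.1 Variations and their Distributions

Let $I^{[m]}(t)$ be the rate of maturity $[m]$ on business day $t$, in percent per year. The maturities are $1,2,3,5,7,10$ and $30$ years. We write $x_t=I^{[m]}(t)-I^{[m]}(t-1)$. The very small shift of the centre of (1) found in [1] is neglected.

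Densities $P_L$ are *realized* on a set of lags if there is a stationary sequence $(x_t)$ such that $x_1+\dots+x_L$ has density $P_L$ for each of these lags. The empirical densities are averages over overlapping periods of a single history. We therefore also want the sequence to be ergodic, so that its histograms converge to the $P_L$.

### 2.2 From One Window to a Term Structure

Call a density $f$ on $\mathbb R^N$ *admissible* if it is continuous and strictly positive, and if its first $N-1$ and its last $N-1$ coordinates have the same continuous marginal density.

**Proposition 1.** *Let an admissible density $f^{[m]}$ be given for each maturity. There is a bond market, traded daily and free of arbitrage, in which the variations of the seven rates are jointly stationary and ergodic, and any $N$ consecutive daily variations of $I^{[m]}$ have density $f^{[m]}$. The innovations of the different maturities may be coupled by any copula with a positive density.*

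The proof is in Appendix B. It uses the standard extension of a window law to a Markov chain with finite memory, as in [8]. The real difficulty is to find $f$.

## 3 Padé Approximants

### 3.1 Poles and Fourier Transform

Put

$$\sigma^2=-\frac1{q_2},\qquad \alpha=\frac{q_1\sigma^2}{2},\qquad \beta^2=\sigma^2-\alpha^2,\qquad \kappa=-\frac{q_1^2}{q_2}=\frac{4\alpha^2}{\sigma^2}. \tag{3}$$

Here $\sigma^2$ is the variance and $\kappa$ is a dimensionless shape parameter. The density and, by residues, its Fourier transform are

$$P(v)=\frac{2\alpha\sigma^2/\pi}{(v^2+\sigma^2)^2-4\beta^2v^2},\qquad 
\hat P(k)=e^{-\alpha|k|}\Big(\cos\beta k+\frac{\alpha}{\beta}\sin\beta|k|\Big). \tag{4}$$

The poles are $\pm\beta\pm i\alpha$, and there are three cases.

- For $\kappa>4$, $\beta$ is imaginary and $P$ is a normalized product of two Cauchy densities. It is infinitely divisible [9].
- For $\kappa=4$, $P$ is a Student density with three degrees of freedom, and $\hat P=(1+\alpha|k|)e^{-\alpha|k|}$.
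- For $\kappa<4$, the poles leave the imaginary axis.

In Table 2 of [1], $\kappa$ lies between $5.4$ and $9.0$ at $L=1$. It is below $4$ in 41 of the 42 other entries.

**Proposition 2.** *(a) If $\kappa<4$, $P$ is neither infinitely divisible nor a mixture of centred Gaussian laws.*

*(b) If $-2<\lambda_2<0$ and $2\lambda_1<\lambda_2$, the densities (1) with the power laws (2) cannot be realized for all large $L$.*

*Proof.* (a) The function $\hat P$ changes sign. The transform of an infinitely divisible law has no zero, and that of a centred Gaussian mixture is positive.

(b) Put $\psi_j=\hat P_{jL}(k)$. Stationarity gives

$$0\le E\left|e^{ikI(0)}-2\psi_1e^{ikI(L)}+e^{ikI(2L)}\right|^2=2(1+\psi_2-2\psi_1^2).$$

Take $k=\pi/\sigma(L)$ and let $L\to\infty$. Since $\kappa\propto L^{2\lambda_1-\lambda_2}\to0$, formula (4) gives $\psi_1\to-1$ and $\psi_2\to\cos(2^{-\lambda_2/2}\pi)<1$. This contradicts the inequality. ∎

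All seven pairs of exponents in Table 4 of [1] satisfy the hypothesis of (b). The laws (2) can thus hold only on a bounded range of lags.

### 3.2 A Joint Density with Padé Projections

Let $A$ be a positive definite and $B$ a positive semidefinite $N\times N$ matrix. Let $0\le\epsilon<1$ and $\theta=1-\epsilon^2$. We assume that $B$ has rank at most $3$ if $\epsilon=0$, and at most $2$ if $\epsilon>0$.

Write $B=MM^T$, where $M$ has three columns and the third is zero when $\epsilon>0$. For $u$ uniform on the unit sphere of $\mathbb R^3$, put

$$w=Mu,\qquad y=1-\epsilon u_3 .$$

With $E$ the average over $u$, define

$$f(x)=\frac{C_N}{\sqrt{\det A}}\;E\left[\frac{\theta y+w^TA^{-1}(x-w)}{\left(y^2+(x-w)^TA^{-1}(x-w)\right)^{(N+3)/2}}\right],\qquad C_N=\frac{\Gamma(\frac{N+3}2)}{\pi^{N/2}\,\Gamma(\frac32)}. \tag{5}$$

This function is bounded, continuous and integrable. For $B=0$ and $\epsilon=0$ it is the multivariate Student density with three degrees of freedom.

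**Theorem 1.** *The Fourier transform of (5) is*

$$\int e^{ik\cdot x}f(x)\,dx=e^{-\alpha}\Big(\cos\beta+\alpha\,\frac{\sin\beta}{\beta}\Big), \tag{6}$$

*where*

$$\alpha^2=k^TAk,\qquad \alpha^2+\beta^2=k^T(\theta A+B)k. \tag{7}$$

*In particular $\int f=1$. Whenever $f\ge0$, every combination $k\cdot x$ with $k\ne0$ has the Padé density (4) with the parameters (7).*

*Proof.* A linear change of variables reduces to $A=1$, so that $\alpha=|k|$. Put

$$z=\epsilon u_3=1-y,\qquad \mu=k\cdot w,\qquad F=e^{i\mu-y\alpha}.$$

The Student kernel $C_N(y^2+|x|^2)^{-(N+3)/2}$ has transform $y^{-3}(1+y\alpha)e^{-y\alpha}$. Applying $-iw\cdot\nabla_k$ shows that its product with $w\cdot x$ has transform $i\mu e^{-y\alpha}/y$. Hence

$$\hat f(k)=E\Big[F\Big(\frac{\theta}{y^2}+\frac{\theta\alpha}{y}+\frac{i\mu}{y}\Big)\Big]. \tag{8}$$

Now $F=e^{-\alpha}e^{u\cdot\zeta}$ with $\zeta=iM^Tk+\alpha\epsilon e_3$, and $\zeta\cdot\zeta=-\beta^2$. The spherical mean familiar from the wave equation gives $E\,e^{ru\cdot\zeta}=\sin(r\beta)/(r\beta)$. Multiplying by $r$ and differentiating at $r=1$, we get $E[(1+u\cdot\zeta)e^{u\cdot\zeta}]=\cos\beta$. The right side of (6) therefore equals

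$$E\big[F\,(1+\alpha(1+z)+i\mu)\big]. \tag{9}$$

On the sphere, $z$ has gradient $\epsilon e_3-zu$ and Laplacian $-2z$. Green's formula for the functions $z$ and $F/y$ reads

$$E\Big[F\Big(\frac{\alpha(\epsilon^2-z^2)-iz\mu}{y}+\frac{\epsilon^2-z^2}{y^2}-\frac{2z}{y}\Big)\Big]=0 .$$

Subtract this from (9). The constant term and the coefficients of $\alpha$ and $i\mu$ become

$$1-\frac{\epsilon^2-z^2}{y^2}+\frac{2z}y=\frac\theta{y^2},\qquad 1+z-\frac{\epsilon^2-z^2}{y}=\frac\theta y,\qquad 1+\frac zy=\frac1y .$$

This is (8), which proves (6). Replacing $k$ by its multiples and comparing with (4) gives the last assertion. ∎

### 3.3 Positivity

The numerator in (5) takes both signs, so positivity has to be proved. It is controlled by one number,

$$\tau=\operatorname{tr}(A^{-1}B).$$

**Theorem 2.** *(a) If $\epsilon=0$ and $\tau\le3$, then $f\ge0$.*

*(b) If $\epsilon>0$ and $\tau\le\theta(1+\sqrt\theta)$, then $f\ge0$.*

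*In both cases a strict inequality gives $f>0$ everywhere.*

*(c) If $N>\operatorname{rank}B$ and $f\ge0$, then $\tau\le3\theta$. In particular, the condition in (a) is then necessary and sufficient.*

The proof uses the following inequality, established in Appendix A.

**Lemma.** *Let $u$ be uniform on the unit sphere of $\mathbb R^d$, $d\ge2$, and let $w=Mu$ with $M$ any $N\times d$ matrix. For all $x\in\mathbb R^N$ and $p>0$,*

$$E\Big[e^{-p|x-w|^2/2}\Big(\frac{\operatorname{tr}MM^T}{d}+w\cdot(x-w)\Big)\Big]\ge0 .$$

*Proof of Theorem 2.* Take $A=1$. The inverse of the denominator in (5) is a positive multiple of

$$\int_0^\infty p^{(N+1)/2}e^{-p(y^2+|x-w|^2)/2}\,dp .$$

It is therefore enough to treat each $p$ separately. Part (a) is then the Lemma with $d=3$.

For (b), condition on $u_3=t$. Then $y=1-\epsilon t$ is fixed and $(u_1,u_2)$ is uniform on a circle of radius $\sqrt{1-t^2}$. By the Lemma with $d=2$, it suffices that $\theta(1-\epsilon t)\ge(1-t^2)\tau/2$. This follows from

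$$1-\epsilon t-\frac{1+\sqrt\theta}{2}(1-t^2)=\frac{1+\sqrt\theta}{2}\Big(t-\frac{\epsilon}{1+\sqrt\theta}\Big)^2 .$$

In either case, a strict inequality on $\tau$ leaves a strictly positive term in the average.

For (c), take $x$ orthogonal to the range of $M$ and let $|x|\to\infty$. Then

$$|x|^{N+3}f(x)\to C_N\,E[\theta y-|w|^2]=C_N(\theta-\tau/3).\qquad∎$$

## 4 Criteria on the Lag Dependence

To a symmetric Toeplitz matrix $G$ we associate the function $g(L)=\sum_{i,j\le L}G_{ij}$. When $G$ is positive definite we call $g$ a *variance curve*. Examples are $L$ and, more generally, $L^{p}$ with $0<p<2$, the variance of a fractional Brownian motion.

We also use

$$h(L)=aL^2+b\sin^2\frac{\omega L}2,\qquad H_{ij}=a+b\sin^2\frac\omega2\,\cos\omega(i-j),\qquad a,b\ge0. \tag{10}$$

The matrix $H$ is associated with $h$. It is positive semidefinite, of rank at most $n$, where $n=1$ if $b=0$, $n=2$ if $a=0<b$, and $n=3$ otherwise.

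**Theorem 3.** *Let $g$ be any variance curve on $1\le L\le N$, and let*

$$-\frac1{q_2(L)}=g(L)+h(L),\qquad \frac{q_1(L)^2}{q_2(L)^2}=\kappa_0\,g(L)+\kappa_1\,h(L). \tag{11}$$

*Suppose that one of the following holds:*

$$\text{(i)}\quad \kappa_0=4,\qquad \frac{4n}{n+3}\le\kappa_1\le4;$$

$$\text{(ii)}\quad \kappa_0>4,\qquad n\le2,\qquad \frac{n\kappa_0}{n+1+2/\sqrt{\kappa_0}}\le\kappa_1\le\kappa_0 .$$

*Then there is an admissible density under which every sum of $L$ consecutive variations has exactly the law (1) with the parameters (11), for all $L\le N$. If $g$ is a variance curve for every $N$, these laws are realized at all lags $L\ge1$ simultaneously.*

*Proof.* Take

$$\theta=4/\kappa_0,\qquad A=\tfrac14(\kappa_0G+\kappa_1H),\qquad B=(1-\kappa_1/\kappa_0)H .$$

Then $\theta A+B=G+H$. Since $G$ is positive definite, every eigenvalue of $A^{-1}H$ is less than $4/\kappa_1$. Hence either $\tau=0$ or $\tau<n\theta(\kappa_0/\kappa_1-1)$. Conditions (i) and (ii) thus give the strict inequalities of Theorem 2, and $f>0$.

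By (6), a marginal of $f$ is again of the form (5), with the corresponding submatrices. Since $A$ and $B$ are Toeplitz, $f$ is admissible. Taking for $k$ the indicator of $L$ consecutive days in (7) gives (11).

The densities for different $N$ are consistent, so Kolmogorov's extension theorem gives the last assertion. ∎

Two remarks are in order.

1. The shape $\kappa(L)$ is the average of $\kappa_0$ and $\kappa_1$ with weights $g(L)$ and $h(L)$. For example, take $g=L$, $h=aL^2$ with $a$ small, $\kappa_0=6.25$ and $\kappa_1=2.5$. Condition (ii) holds. The poles then start on the imaginary axis and leave it as the lag grows, as they do in the data.
2. For every finite $N$, Proposition 1 makes the realization ergodic and arbitrage-free. For $N=\infty$ we claim stationarity only.

## 5 Data Analysis

### 5.1 Presentation

We use the estimates of $q_1,q_2$ and their errors in Table 2 of [1], which gives the lags $L=1,5,10,\dots,30$. We have not refitted the raw series, and no minimization or simulation was run. The parameters below are round values chosen by inspection, and all the numbers follow from them by substitution.

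In place of (2) we propose

$$\sigma^2(L)=c_1L+c_2L^2,\qquad \beta^2(L)=c_3\sin^2\frac{\pi L}{60}, \tag{12}$$

so that $q_2=-1/\sigma^2$ and $q_1=2\sqrt{\sigma^2-\beta^2}/\sigma^2$. The values of $c_1,c_2,c_3$ are listed in Table 1.

### 5.2 Exact Term Structures

**Theorem 4.** *With the parameters of Table 1, each of the following is achieved, for all seven maturities together, by an arbitrage-free term structure with stationary and ergodic variations.*

*(a) At every lag $L=1,2,\dots,30$, the variation has exactly the Padé density with the parameters (12).*

*(b) At $L=5,10,\dots,30$, the variation has exactly the Padé density with the parameters (12). At $L=1$ it has exactly the Padé density with the published $q_1$ and $q_2$.*

*Proof of (a).* Apply Theorem 3(i) with

$$N=30,\qquad n=2,\qquad \omega=\pi/30,\qquad \kappa_1=8/5,\qquad h=\tfrac53\beta^2,\qquad g=\sigma^2-h .$$

Then (11) is equivalent to (12), and we need only check that $G_{ij}=c_1\delta_{ij}+c_2-H_{ij}$ is positive definite.

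The vectors $(\cos\omega j)_{j\le30}$ and $(\sin\omega j)_{j\le30}$ are orthogonal, with squared norm $15$. The non-zero eigenvalues of $H$ therefore equal $25c_3\sin^2(\pi/60)<0.069\,c_3$. In Table 1, $c_3<13.1\,c_1$ for every maturity, so these eigenvalues are below $c_1$. Proposition 1 completes the proof. ∎

Part (b) is proved in Appendix C. The idea is to redistribute the movements within a week without changing the law of any sum over a whole number of weeks.

### 5.3 Comparison with the Published Fits

Table 1 gives the differences between (12) and the published coefficients, in units of the published errors. For example, at $[m]=[10]$ and $L=20$, (12) gives $\sigma^2=0.206$ and $\beta^2=0.0525$. Hence $q_1=3.804$, against the published $3.824\pm0.073$.

1. Of the 84 differences, 81 are below two errors, and none reaches $2.4$.
2. Their sum of squares is about 76. The power laws of [1], with four parameters per maturity, give about 186 on the same entries. This comparison is only indicative, since those laws were fitted on all thirty lags and estimates at different lags are correlated.
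3. Model (a) has $\kappa(1)<4$ and does not fit the daily data. Model (b) agrees with all 49 tabulated fits, but we do not claim that it has the form (1) at the other lags.
4. The sine in (12) does not create a cycle in the autocorrelation within the window. In model (a), two daily variations less than 30 days apart have the constant correlation $c_2/(c_1+c_2)$, which is below $0.016$.

## 6 Conclusions

The Padé $[0,4]$ form can be an exact law of interest rate variations at every lag. This remains true when the poles lie off the imaginary axis, as most of the published fits require, although no Lévy process or Gaussian scale mixture has such laws. The joint density (5) is explicit. It therefore also provides a likelihood and conditional forecasts, which separate fits at each lag cannot give.

The power laws (2) cannot persist at all lags. On the published range they can be replaced by (12), supplemented by the daily law, and this description is realized exactly by an ergodic term structure.

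Two questions remain open. We have not decided whether (2) itself is realizable on $1\le L\le30$. For $\epsilon>0$ there is also a gap between the sufficient and the necessary condition of Theorem 2. Finally, the absence of arbitrage refers to daily trading, and our models do not force the rates to stay positive.

## Appendix A. Proof of the Lemma

After a rotation of $u$, we may assume that $\frac p2M^TM$ is diagonal, with entries $\gamma_j\ge0$ of mean $\bar\gamma$. Put $\xi=pM^Tx$ and

$$S(r)=E\exp\Big(-r\sum_j\gamma_ju_j^2+\sqrt r\,\xi\cdot u\Big).$$

The Lemma is equivalent to $S'(1)+\bar\gamma S(1)\ge0$.

Let $S_0$ be the same function with $\xi=0$. As an average of exponentials in $r$, it is log-convex. Hence $S_0'/S_0\ge S_0'(0)=-\bar\gamma$ for all $r\ge0$.

Put $\phi=r^{d/2-1}S$ and $\phi_0=r^{d/2-1}S_0$, both extended by zero to $r\le0$. A Gaussian integral over $\mathbb R^d$, written in polar coordinates, gives for $s>0$

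$$\int_0^\infty e^{-sr}\phi(r)\,dr=\Gamma(d/2)\prod_j(s+\gamma_j)^{-1/2}\;\exp\Big(\sum_j\frac{\xi_j^2}{4(s+\gamma_j)}\Big).$$

Each $1/(s+\gamma_j)$ is the Laplace transform of a positive function. Expanding the exponential shows that it is the Laplace transform of a positive measure $\nu$ on $[0,\infty)$. Thus $\phi=\phi_0*\nu$.

Let $c=d/2-1-\bar\gamma$. Since $d\ge2$, we have for $0<r\le1$

$$\frac{\phi_0'}{\phi_0}\ge\frac{d/2-1}{r}-\bar\gamma\ge c .$$

So $e^{-cr}\phi_0(r)$ is non-decreasing on $(-\infty,1]$. The same is then true of

$$e^{-cr}\phi(r)=\int e^{-c(r-r')}\phi_0(r-r')\,e^{-cr'}\nu(dr').$$

Therefore $\phi'(1)\ge c\,\phi(1)$, which is $S'(1)+\bar\gamma S(1)\ge0$. ∎

## Appendix B. Ergodicity and Absence of Arbitrage

We prove Proposition 1.

**The chain.** For each maturity, the state consists of the last $N-1$ variations. The next variation is the quantile of level $U_t^{[m]}$ of the conditional law of the last coordinate of $f^{[m]}$, given the state. The vectors $U_t$ are independent and follow the chosen copula.

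By admissibility, each of the seven chains leaves the common marginal of its $f^{[m]}$ invariant. The conditional densities are positive and continuous in the state. Their quantiles are therefore continuous in the state, and the joint chain is Feller.

Start the joint chain from the product of the seven invariant laws. The time averages of its laws keep these seven marginals, so they are tight. Any weak limit is invariant and has the same marginals. The transition law over $N-1$ steps has an everywhere positive density. The invariant law is therefore unique, and the stationary chain is ergodic [10]. Its windows have the densities $f^{[m]}$.

**The market.** Let $Y_t(j)$ be the yield for a remaining life of $j$ days, up to thirty years. At the seven quoted maturities it is $I^{[m]}(t)$. At the others it is any fixed interpolation of these rates, plus independent Gaussian terms of arbitrarily small positive variance. The bond prices are $Z_t(j)=e^{-j\delta Y_t(j)}$, where $\delta$ converts days and percent to the proper units.

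Over one day, holding $\pi_j$ bonds of life $j$, financed at the one-day rate, earns

$$\sum_{j\ge2}\pi_j\Big(Z_{t+1}(j-1)-\frac{Z_t(j)}{Z_t(1)}\Big).$$

Given the past, the vector $(Z_{t+1}(j-1))_{j\ge2}$ has a positive density on the open positive orthant. This orthant contains the point $(Z_t(j)/Z_t(1))_{j\ge2}$. Every non-zero position therefore loses with positive conditional probability.

There is thus no arbitrage over one day, and hence none over any finite horizon. By the theorem of Dalang, Morton and Willinger [11], an equivalent martingale measure exists on each finite horizon. ∎

## Appendix C. The Daily Lag

We prove Theorem 4(b) by mixing two densities on $\mathbb R^{30}$. Under each of them, every sum of $5j$ consecutive days has the law $P_{5j}$ given by (12). We write $P_1$ for the published daily density.

Let $g,h$ be as in the proof of (a). Let $G^w,H^w$ be the $6\times6$ Toeplitz matrices associated with $j\mapsto g(5j)$ and $j\mapsto h(5j)$. They are obtained from $G,H$ by summing over weeks, so $G^w$ is positive definite and $H^w$ has rank at most $2$.

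**A smooth component.** By its autoregressive extension, the positive definite Toeplitz matrix $G^w$ can be written $G^w_{ij}=\int_0^\pi\cos((i-j)\varphi)\rho(\varphi)\,d\varphi$ with $\rho>0$. For $c\ge0$, define the positive definite Toeplitz matrix

$$\tilde G_{ij}=\int_0^\pi\cos\frac{(i-j)\varphi}5\;\frac{\sin^2(\varphi/10)}{\sin^2(\varphi/2)}\,\rho(\varphi)\,d\varphi+c\cos\frac{2\pi(i-j)}5 .$$

Its variance curve satisfies $\tilde g(5j)=g(5j)$.

The ratio of squared sines in the integral increases with $\varphi$, up to $\sin^2(\pi/10)<0.0955$. The ratio $h(1)/h(5)$ obeys the same bound. For $c=0$ we thus have

$$\tilde g(1)+h(1)\le0.0955\,\sigma^2(5)<0.0052,$$

because $\sigma^2(5)\le0.054$ for all maturities. Choose $c$ so that $\tilde g(1)+h(1)=0.0052$.

Theorem 3 now gives an admissible density $\tilde f$ with the laws $P_{5j}$. Its daily law $\tilde P$ has $\sigma^2=0.0052$ and $0\le\beta^2\le0.000343$.

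**A weekly component.** Mark the days congruent to $r$ modulo $5$, and let $J$ be the $30\times6$ matrix that places six numbers on these days. For small $\eta>0$ put

$$G'=\eta^2\,1+J(G^w-5\eta^2\,1)J^T,\qquad H'=JH^wJ^T .$$

Take $A=G'+\frac25H'$, $B=\frac35H'$ and $\epsilon=0$. As in Theorem 3, $\tau<3$, so (5) is a density. Theorem 1 gives the following laws.

- Any $5j$ consecutive days contain $j$ consecutive marked days, and their sum has the law $P_{5j}$.
- A marked day has the Padé law $P_5^\eta$, obtained from $P_5$ by lowering $\alpha^2$ by $4\eta^2$ at fixed $\beta$.
- An unmarked day has the Fourier transform $(1+\eta|k|)e^{-\eta|k|}$.

Let $X$ be an independent symmetric variable. Add $X,-X,X,-X$ to the days congruent to $r+1,\dots,r+4$ respectively. Sums over $5j$ consecutive days are unchanged. Finally, choose $r$ uniformly. The resulting density $f'$ is continuous. Its two marginals on 29 days are continuous and agree, since a shift of one day only changes $r$.

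**The mixture.** The density $0.72\,\tilde f+0.28\,f'$ is admissible and has the laws $P_{5j}$. Its daily law is $P_1$ provided that an unmarked day has the density

$$p_\eta=\frac{P_1-0.72\,\tilde P-0.056\,P_5^\eta}{0.224}.$$

This function has integral one. We first show that it is positive.

For a Padé density, $Q=1/(\pi P)$ is a polynomial in $z=v^2$ with coefficients $(1/q_1,\ q_1+2q_2/q_1,\ q_2^2/q_1)$. Substitution gives, coefficient by coefficient, $\tilde Q\ge(0.036,\,12,\,1333)$ and the bounds on $Q_1$ and $Q_5$ below. The last column bounds the polynomial $R=Q_5\tilde Q-Q_1(0.72\,Q_5+0.056\,\tilde Q)$, formed from the three bounding polynomials.

| $[m]$ | $Q_1\le$ | $Q_5\ge$ | $R\ge$ |
|---|---|---|---|
| 1 to 10 | $(0.0422,\ 19.7,\ 490)$ | $(0.114,\ 3.2,\ 40)$ | $(0.00055,\ -0.30,\ 87,\ 1200,\ 2600)$ |
| 30 | $(0.0365,\ 18.1,\ 600)$ | $(0.1,\ 4.8,\ 65)$ | $(0.00089,\ -0.12,\ 69,\ 2500,\ 13000)$ |

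In both rows the first three terms of the last column form a quadratic with negative discriminant, and the other two are positive. Hence

$$\sup_v\frac{0.72\,\tilde P+0.056\,P_5}{P_1}<1 .$$

Since $P_5^\eta/P_5\to1$ uniformly, there is $c_0>0$ with $p_\eta(v)\ge c_0/(1+v^4)$ for all small $\eta$.

It remains to choose $X$. Its Fourier transform must be $\hat p_\eta(k)+D(|k|)$, where

$$D(k)=\hat p_\eta(k)\Big(\frac{e^{\eta k}}{1+\eta k}-1\Big),\qquad k\ge0 .$$

We have $D(0)=D'(0)=0$. By (4), $\hat p_\eta$ and its derivatives decay exponentially on $[0,\infty)$, uniformly for small $\eta$. Hence $D'''(0)$, $\int|D|$ and $\int|D''''|$ tend to zero with $\eta$. Four integrations by parts give

$$\sup_v\,(1+v^4)\Big|\int_0^\infty D(k)\cos kv\,dk\Big|\longrightarrow0 .$$

For small $\eta$, the inverse transform of $\hat p_\eta+D$ is therefore positive, even and of integral one. We take it as the density of $X$. Proposition 1 completes the proof. ∎

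## Table 1

The parameters of (12) are in units of $10^{-4}\,[\%/\text{year}]^2$, with $L$ in days. The central columns give (model − published)/(published error). The sum of the twelve squares for each maturity is $S$. The same sum for the power laws in Table 4 of [1] is $S_{\rm pow}$.

| $[m]$ | $c_1$ | $c_2$ | $c_3$ | | $L=5$ | 10 | 15 | 20 | 25 | 30 | $S$ | $S_{\rm pow}$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| 1 | 100 | 1.6 | 350 | $q_1$ | −1.3 | −0.1 | −0.7 | 0.7 | 0.9 | −0.1 | 14 | 40 |
| | | | | $-q_2$ | 2.1 | −1.4 | −0.4 | −1.5 | −0.1 | 1.2 | | |
| 2 | 96 | 1.5 | 1250 | $q_1$ | 0.2 | −0.5 | −1.6 | −0.1 | 0.8 | 1.5 | 22 | 41 |
| | | | | $-q_2$ | 2.3 | −1.0 | −1.3 | −2.1 | −0.2 | 1.9 | | |
| 3 | 98 | 1.6 | 1250 | $q_1$ | 0.8 | −0.5 | −0.6 | −0.4 | 0.1 | 0.6 | 7 | 33 |
| | | | | $-q_2$ | 0.3 | −0.1 | 0.1 | −1.6 | 0.0 | 1.7 | | |
| 5 | 98 | 1.2 | 970 | $q_1$ | 1.4 | 0.3 | −0.3 | 0.1 | 0.1 | −0.2 | 11 | 27 |
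| | | | | $-q_2$ | 1.4 | −0.9 | −0.4 | −1.8 | 0.3 | 1.7 | | |
| 7 | 101 | 0.6 | 830 | $q_1$ | 1.6 | −1.0 | −1.1 | 0.5 | 1.3 | −0.2 | 8 | 16 |
| | | | | $-q_2$ | 0.0 | −0.5 | −0.6 | 0.2 | 0.9 | −0.4 | | |
| 10 | 91 | 0.6 | 700 | $q_1$ | 1.3 | 0.0 | −0.7 | −0.3 | 1.3 | −0.4 | 9 | 16 |
| | | | | $-q_2$ | 0.1 | 0.3 | −1.6 | −0.9 | 1.3 | −0.4 | | |
| 30 | 75 | 0.7 | 170 | $q_1$ | 0.5 | −0.6 | −0.8 | 0.2 | 1.4 | −0.6 | 5 | 13 |
| | | | | $-q_2$ | 0.4 | 0.1 | −0.4 | −0.5 | 0.5 | 0.4 | | |
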